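\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{crl}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\csy}[1]{\|#1\|_{\rm csy}}
\newcommand{\dn}{\Delta^{n-1}}
\renewcommand{\phi}{\varphi}

\title{Quantitative acyclicity by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The fundamental group of a random $2$-complex with $n$ vertices and face probability $(6+7c)\log n/n$ is known to have, almost surely, no nontrivial quotient of order at most $n^c$. We give a short proof of this theorem. Non-abelian cohomology, coboundary expansion and the enumeration of cosystoles are replaced by one application of the inequality of arithmetic and geometric means. The proof works for every constant greater than $6+3c$. We also use averaging to shorten the proofs of some estimates of Kozlov and Meshulam on Cheeger constants and maximal cosystoles.
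\end{abstract}

\maketitle

\section{Introduction}

Vanishing theorems for random complexes are often proved by way of expansion. In the method of Linial, Meshulam and Wallach \cite{LM,MW}, one represents each cohomology class by a cochain of minimal support, shows that its coboundary is large, and counts the representatives of each size. Kozlov and Meshulam \cite{KM} developed this circle of ideas in several independent directions. We take as their main theorem the one that addresses a question of Babson, and show that it can be proved without choosing representatives at all.

\subsection{Random complexes and finite quotients}
Let $\dn$ be the simplex on $n\geq 3$ vertices. A random complex $X\in Y(n,p)$ contains all the edges of $\dn$, and contains each triangle independently with probability $p$. First homology with fixed finite coefficients disappears at $p=2\log n/n$ \cite{LM,MW}, whereas $\pi_1(X)$ survives until $p=n^{-1/2+o(1)}$ \cite{BHK}. Babson asked when $\pi_1(X)$ loses its finite quotients. The following partial answer first appeared in Meshulam's note \cite{Me}.

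\begin{theorem}[{\cite[Theorem 6.3]{KM}}]
\label{t:main}
Fix $c>0$ and let $p=(6+7c)\log n/n$. With probability tending to $1$, the fundamental group of $X\in Y(n,p)$ has no proper normal subgroup of index at most $n^c$.
\end{theorem}

The only earlier proof we know is the one in \cite{Me,KM}. It introduces the non-abelian cohomology set $H^1(X;G)$, identifies it with $\Hom(\pi_1(X),G)/G$, proves an expansion inequality for the $G$-valued cosystolic norm, and sums over the classes of each norm. We replace these steps by a direct estimate of the expected number of homomorphisms. The result is an explicit bound, valid for all values of the parameters.

\begin{theorem}
\label{t:bound}
Let $n\geq3$, $0\leq p\leq1$ and $N\geq1$. For $X\in Y(n,p)$,
\[
\Pr\big[\pi_1(X)\text{ has a proper normal subgroup of index}\leq N\big]
\leq 2Nn^2e^{-pn/3}.
\]
\end{theorem}

For $N=n^c$ and $p=(6+7c)\log n/n$ the right side is $2n^{-4c/3}$, so Theorem~\ref{t:main} follows. It is already enough that $pn-(6+3c)\log n\to\infty$.

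Apart from elementary facts, we use one outside result. It is a consequence of the classification of finite simple groups, and is needed in \cite{Me,KM} as well.

\begin{theorem}[\cite{KLST}]
\label{t:simple}
Up to isomorphism, there are at most two finite simple groups of any given order.
\end{theorem}

\subsection{Cosystoles and Cheeger constants}
The following notation is needed only in Section~\ref{s:more}. Let $X$ be a finite cell complex with $f_k$ cells of dimension $k$. Let $C^k(X)$ and $B^k(X)$ be its spaces of $\mathbb Z_2$-cochains and coboundaries. We take $B^0(X)$ to be the constants and put $f_{-1}=1$. Write $\|\phi\|$ for the size of the support of $\phi\in C^k(X)$, and set
\[
\csy{\phi}=\min_{\beta\in B^k(X)}\|\phi+\beta\|,\qquad
h^k(X)=\inf_{\phi\notin B^k(X)}\frac{\|d\phi\|}{\csy{\phi}}.
\]

Section~\ref{s:quot} contains the whole proof of the main theorem:
\begin{itemize}
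\item A bound on the expected number of homomorphisms from $\pi_1(X)$ to a finite group (Proposition~\ref{p:hom}).
\item The deduction of Theorem~\ref{t:bound}.
\end{itemize}
Section~\ref{s:more} is independent of it, and treats other results of \cite{KM} by averaging:
\begin{itemize}
\item The expansion of a product with a simplex (Theorem~\ref{t:prod}).
\item Maximal cosystoles and the expansion of regular complexes (Theorem~\ref{t:max} and Corollary~\ref{c:reg}).
\end{itemize}
Two questions are raised in Section~\ref{s:conc}.

\section{Finite Quotients of a Random Fundamental Group}
\label{s:quot}

Throughout this section $X\in Y(n,p)$ and
\[
m=\binom{n-1}{2},\qquad x=(1-p)^{n/3}\leq e^{-pn/3}.
\]
We assume $p<1$, since otherwise $X$ is simply connected.

\subsection{The expected number of homomorphisms}

\begin{prop}
\label{p:hom}
For every finite group $G$,
\[
E\,|\Hom(\pi_1(X),G)|\leq\big(1+(|G|-1)x\big)^m.
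\]
\end{prop}

\begin{proof}
Let $F$ be the fundamental group of the complete graph on the $n$ vertices. The boundary of a triangle defines an element of $F$ up to conjugation and inversion. Say that $\phi\in\Hom(F,G)$ \emph{kills} the triangle if it maps this element to $1$. By van Kampen's theorem, $\Hom(\pi_1(X),G)$ consists of those $\phi$ that kill every triangle of $X$. So if $b(\phi)$ triangles of $\dn$ are not killed by $\phi$, then $\phi$ belongs to this set with probability $(1-p)^{b(\phi)}$.

Let $b_u(\phi)$ of these $b(\phi)$ triangles contain the vertex $u$. The edges at $u$ form a spanning tree, so the boundaries of the $m$ triangles containing $u$, suitably based, form a free basis of $F$. The values of $\phi$ on this basis can be chosen arbitrarily, and therefore
\begin{equation}
\label{e:star}
\sum_\phi x^{b_u(\phi)}=\big(1+(|G|-1)x\big)^m\qquad\text{for every }u.
\end{equation}
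Since $\sum_u b_u(\phi)=3b(\phi)$, the inequality of arithmetic and geometric means gives
\[
E\,|\Hom(\pi_1(X),G)|
=\sum_\phi(1-p)^{b(\phi)}
=\sum_\phi\Big(\prod_u x^{b_u(\phi)}\Big)^{1/n}
\leq\frac1n\sum_u\sum_\phi x^{b_u(\phi)}.
\]
Now apply \eqref{e:star}.
\end{proof}

\subsection{Proof of Theorem \ref{t:bound}}
We bound the probability by $2Nn^2x$, and may assume that this number is less than $1$. Let $G$ be a simple group of order at most $N$, and put $y=(|G|-1)mx$, so that $y\leq1$. By Proposition~\ref{p:hom}, the expected number of nontrivial homomorphisms $\pi_1(X)\to G$ is at most
\[
e^y-1\leq 2y\leq(|G|-1)\,n^2x.
\]
If $G$ is a quotient of $\pi_1(X)$, there are at least $|\Aut G|$ such homomorphisms. Moreover $|\Aut G|\geq|G|-1$, because $G$ either has prime order or has trivial center. By Markov's inequality, $G$ is a quotient of $\pi_1(X)$ with probability at most $n^2x$.

Every nontrivial group of order at most $N$ maps onto a simple group of order at most $N$. By Theorem~\ref{t:simple} there are at most $2N$ of the latter, and the union bound completes the proof. \qed

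\medskip
\noindent{\bf Remarks.}
(i) The bound in Proposition~\ref{p:hom} equals $E\,|G|^r$, where $r$ is binomial with parameters $m$ and $x$. Thus $\pi_1(X)$ has, on average, no more homomorphisms to $G$ than a free group of random rank $r$. Above $p=6\log n/n$ that rank is usually zero.

(ii) The identity $\sum_u b_u=3b$ is the double count behind the expansion of the simplex in \cite[Proposition 3.1]{MW} and \cite[Proposition 6.7]{KM}. There each $b_u$ is bounded below by the cosystolic norm, after which the classes of each norm have to be enumerated. We keep the $b_u$ themselves, whose generating function \eqref{e:star} is known exactly. The use of convexity on an average of sums of independent variables goes back to Hoeffding \cite[Section 5]{Ho}; see also Janson \cite{Ja}.

(iii) The count of automorphisms serves only to improve the constant, and could be added to the earlier proof too. Without it our bound becomes $2N^2n^2x$, which still gives Theorem~\ref{t:main}.

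\section{Products and Maximal Cosystoles}
\label{s:more}

\subsection{The product with a simplex}
The next theorem is the refinement in \cite{KM} of a bound of Gromov \cite[Section 2.11]{Gr}. We use the same cone operators $T_v$ as \cite{KM}. The cochain map $P$ below removes the need to normalize the slices of a cochain or to treat each bidegree separately.

\begin{theorem}[{\cite[Theorem 4.4]{KM}}]
\label{t:prod}
For $n\geq2$ and $k\geq0$,
\[
h^k(X\times\dn)\geq h:=\min\Big\{h^k(X),\ \max\Big\{1,\frac n{k+2}\Big\}\Big\}.
\]
\end{theorem}

\begin{proof}
For a cochain $\psi$ on $X$, define $P\psi(\alpha\times\beta)$ to be $\psi(\alpha)$ if $\beta$ is a vertex and $0$ otherwise. The map $P$ commutes with $d$, preserves constants, and multiplies norms by $n$. Hence $\csy{P\psi}\leq n\csy{\psi}$.

Let $\phi\in C^k(X\times\dn)$. For a vertex $v$ of $\dn$, put $\phi_v(\alpha)=\phi(\alpha\times v)$. In every degree define $T_v\phi(\alpha\times\beta)=\phi(\alpha\times[v,\beta])$, where $[v,\beta]=0$ if $v\in\beta$. The chain $\partial[v,\beta]+[v,\partial\beta]$ equals $\beta$ if $\dim\beta>0$, and $\beta+v$ if $\dim\beta=0$. It follows that $\phi+dT_v\phi=T_vd\phi+P\phi_v$, and so
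\begin{equation}
\label{e:cone}
\csy{\phi}\leq\|T_vd\phi\|+n\csy{\phi_v}.
\end{equation}
Let $a$ be the number of cells $\alpha\times\beta$ in the support of $d\phi$ with $\dim\beta>0$. Each of them contributes $1$ to $\|T_vd\phi\|$ for the at most $\min\{k+2,n\}$ vertices $v\in\beta$. Averaging \eqref{e:cone} over $v$ and multiplying by $h$, we get
\[
h\csy{\phi}\leq h\,\frac{\min\{k+2,n\}}{n}\,a+\sum_v h\csy{\phi_v}
\leq a+\sum_v\|d\phi_v\|=\|d\phi\|.\qedhere
\]
\end{proof}

\subsection{The mean cosystolic norm}
The following sharpens \cite[Theorem 5.1]{KM}, which has $20$ in place of $\sqrt2$. The lower bound is an averaged form of the classical sphere-covering bound for the code $B^k(X)$, proved by the standard exponential moment estimate for a maximum.

\begin{theorem}
\label{t:max}
Let $X$ be a simplicial complex, let $0\leq k\leq\dim X$, and let $\phi\in C^k(X)$ be uniformly random. Then
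\[
\bigg(1-\sqrt{\frac{2f_{k-1}}{f_k}}\bigg)\frac{f_k}2
\leq E\,\csy{\phi}\leq\max_{\psi\in C^k(X)}\csy{\psi}\leq\frac{f_k}2.
\]
\end{theorem}

\begin{proof}
A uniformly random $\beta\in B^k(X)$ is nonzero on any given $k$-simplex with probability $1/2$. So for each $\psi$ the mean of $\|\psi+\beta\|$ is $f_k/2$, which gives the upper bound.

For each fixed $\beta$, the cochain $\phi+\beta$ is uniform. By Jensen's inequality, for $t>0$,
\[
e^{t(f_k/2-E\csy{\phi})}
\leq\sum_{\beta\in B^k(X)}E\,e^{t(f_k/2-\|\phi+\beta\|)}
\leq 2^{f_{k-1}}\cosh(t/2)^{f_k}
\leq e^{f_{k-1}+t^2f_k/8}.
\]
Take logarithms and set $t=\sqrt{8f_{k-1}/f_k}$.
\end{proof}

Because the bound is on the mean, the next estimate needs no concentration inequality. It implies \cite[Theorem 5.3]{KM}, where the constants $8$ and $3$ are $1600$ and $50$.

\begin{crl}
\label{c:reg}
Let $X$ be a pure $(k+1)$-dimensional simplicial complex in which every $k$-face lies in exactly $D\geq8(k+1)$ faces of dimension $k+1$. Then
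\[
h^k(X)\leq\bigg(1+3\sqrt{\frac{k+1}{D}}\bigg)\frac D{k+2}.
\]
\end{crl}

\begin{proof}
Each $(k-1)$-face lies in more than $D$ faces of dimension $k$, so $Df_{k-1}\leq(k+1)f_k$. Put $\epsilon=\sqrt{2(k+1)/D}\leq1/2$. For uniformly random $\phi$, Theorem~\ref{t:max} gives
\[
h^k(X)\,(1-\epsilon)\frac{f_k}2\leq h^k(X)\,E\,\csy{\phi}\leq E\,\|d\phi\|
=\frac{f_{k+1}}2=\frac D{k+2}\cdot\frac{f_k}2.
\]
Finally, $(1-\epsilon)^{-1}\leq1+2\epsilon\leq1+3\sqrt{(k+1)/D}$.
\end{proof}

\section{Concluding Remarks}
\label{s:conc}

Our proof of Theorem~\ref{t:main} rests on two counts: that of the homomorphisms to a given group, and that of the simple groups. Each leaves a question.
\begin{itemize}
\item The exponent $n/3$ in Proposition~\ref{p:hom} is responsible for the constant $6$. For a fixed target group the right constant is $2$; see \cite{LM,MW} and the remark after \cite[Theorem 6.3]{KM}. Can an equally short averaging argument reach it?
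\item We have not removed the dependence on the classification of finite simple groups. It enters only in the final union bound, where any estimate $O(N^2)$ for the number of simple groups of order at most $N$ would give Theorem~\ref{t:main}. Can the theorem be proved for all $c$ without the classification?
\end{itemize}

\begin{thebibliography}{99}

\bibitem{BHK} E. Babson, C. Hoffman and M. Kahle, The fundamental group of random $2$-complexes, \emph{J. Amer. Math. Soc.} 24 (2011), 1--28.

\bibitem{Gr} M. Gromov, Singularities, expanders and topology of maps. Part 2: From combinatorics to topology via algebraic isoperimetry, \emph{Geom. Funct. Anal.} 20 (2010), 416--526.

\bibitem{Ho} W. Hoeffding, Probability inequalities for sums of bounded random variables, \emph{J. Amer. Statist. Assoc.} 58 (1963), 13--30.

\bibitem{Ja} S. Janson, Large deviations for sums of partly dependent random variables, \emph{Random Structures Algorithms} 24 (2004), 234--248.

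\bibitem{KLST} W. Kimmerle, R. Lyons, R. Sandling and D. N. Teague, Composition factors from the group ring and Artin's theorem on orders of simple groups, \emph{Proc. London Math. Soc.} (3) 60 (1990), 89--122.

\bibitem{KM} D. N. Kozlov and R. Meshulam, Quantitative aspects of acyclicity, arXiv:1802.03210.

\bibitem{LM} N. Linial and R. Meshulam, Homological connectivity of random $2$-complexes, \emph{Combinatorica} 26 (2006), 475--487.

\bibitem{Me} R. Meshulam, Bounded quotients of the fundamental group of a random $2$-complex, arXiv:1308.3769.

\bibitem{MW} R. Meshulam and N. Wallach, Homological connectivity of random $k$-dimensional complexes, \emph{Random Structures Algorithms} 34 (2009), 408--417.

\end{thebibliography}

\end{document}
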